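\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{con}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bV}{\mathbf V}
\newcommand{\bM}{\mathbf M}
\newcommand{\cF}{\mathcal F}
\newcommand{\VF}{\mathcal{VF}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\epsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\MinA}{MinA}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
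\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{The MinA Conjectures for Scalar Sphere Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stability conjectures for the rigidity theorems of Llarull and of Marques--Neves assume a lower bound on the area of closed minimal hypersurfaces and predict volume preserving intrinsic flat convergence to the round sphere. We disprove both. In every dimension $n\geq3$ we construct spheres with scalar curvature at least $n(n-1)-\frac1j$, containing no minimal hypersurface smaller than the round equator, which either carry a prescribed excess of volume or have diameter tending to zero. We then prove that the conjecture for Llarull's theorem is true for intrinsic flat convergence, even without its diameter bound. Finally, we show that spheres with increasingly many thin wells can satisfy the sharp bound on minimal hypersurfaces. The examples rest on a proof that wells and drawstrings can be inserted with an arbitrarily small loss in that bound.
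\end{abstract}

\maketitle

\section{Introduction}

Two rigidity theorems single out the unit sphere $(\bS^n,g_{rd})$ by its scalar curvature together with one measure of size. Llarull \cite{Ll} proved that if a closed connected spin manifold has scalar curvature $R\geq n(n-1)$, then any smooth $1$-Lipschitz map of nonzero degree from it to $\bS^n$ is an isometry. Marques and Neves \cite{MN} proved that a $3$-sphere with positive Ricci curvature, $R\geq6$ and min-max width at least $4\pi$ is the unit sphere. Each theorem has a conjectural stability statement, in which narrow necks are excluded by a lower bound on
\[
\MinA(M,g)=\inf\{|\Sigma|_g:\Sigma\subset M\text{ is a closed minimal hypersurface}\}.
\]
When $n\geq8$ we allow $\Sigma$ the usual singular set of dimension at most $n-8$; see Remark \ref{rem:scope}. We write $M_j=(M_j^n,g_j)$ for a sequence of Riemannian manifolds, $R^j$ for their scalar curvatures, and $\omega_k$ for the volume of the unit $k$-sphere. Intrinsic flat convergence is denoted by $\cF$, and its volume preserving version by $\VF$.

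The first conjecture is Sormani's formulation \cite[Conjecture 1.1]{Sw} of Gromov's spherical stability problem \cite{Gr}.

\begin{con}\label{conL}
Let $n\geq 3$ and $A,D,V>0$. Let $M_j$ be closed connected spin $n$-manifolds with smooth $1$-Lipschitz maps $f_j:M_j\to\bS^n$ of nonzero degree. If
\[
R^j\geq n(n-1)-\tfrac1j,\quad \MinA(M_j)\geq A,\quad \diam(M_j)\leq D,\quad \vol(M_j)\leq V,
\]
then $M_j\xrightarrow{\VF}(\bS^n,g_{rd})$.
\end{con}

The second is due to Marques and Neves; see \cite[Conjecture 9.1]{So} and \cite[Conjecture 1.3]{Sw}.

\begin{con}\label{conMN}
If $M_j=(\bS^3,g_j)$ have uniformly bounded diameter and volume, $R^j\geq6-\frac1j$ and $\MinA(M_j)\geq4\pi-\frac1j$, then $M_j\xrightarrow{\VF}(\bS^3,g_{rd})$.
\end{con}

Sweeney \cite{Sw} joined two spheres by a thin tunnel to show that the hypothesis on $\MinA$ cannot be omitted from Conjecture \ref{conL}, nor replaced by a bound on the width in Conjecture \ref{conMN}. Later results supported both conjectures. For metrics $g_j\geq g_{rd}$ on the sphere, the conclusion of Conjecture \ref{conL} was proved with the bound on $\MinA$ replaced by a bound on the Cheeger constant (Allen, Bryden and Kazaras \cite{ABK}, for $n=3$) or on the Poincar\'e constant (Hirsch and Zhang \cite{HZ}). Hirsch and Zhang also proved $C^0$-closeness to a finite union of spheres outside a bad set, with constants depending on the maximal number of preimages of a regular value of $f_j$. Stufflebeam and Sweeney \cite{SS} proved Conjecture \ref{conMN} for rotationally symmetric metrics, and Bamler and M\'aximo \cite{BM} proved a version of it under positive sectional curvature.

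We show that both conjectures are false. All of our examples satisfy
\begin{equation}\label{eq:std}
M_j=(\bS^n,g_j),\qquad R^j\geq n(n-1)-\tfrac1j,\qquad \MinA(M_j)\geq\omega_{n-1}.
\end{equation}
The last bound is the value of $\MinA$ on the unit sphere.

\begin{mainthm}[Counterexample to Conjectures \ref{conL} and \ref{conMN}]\label{thmA}
Let $n\geq3$ and $v\in(0,\infty]$. There are smooth metrics $g_j\geq g_{rd}$ satisfying \eqref{eq:std} whose distance functions converge uniformly to that of $g_{rd}$, and such that
\[
\vol(M_j)\to\omega_n+v.
\]
If $v<\infty$, then no subsequence converges in the $\VF$-sense. If $v=\infty$, the metrics can be chosen so that $d_\cF(M_j,\bS^n)\to\infty$.
\end{mainthm}

Here $f_j$ is the identity map. For $n=3$ and $v<\infty$, the sequence also contradicts the convergence of volume asserted in the $\MinA$ scalar compactness conjecture of Gromov and Sormani \cite[Conjecture 4.6]{So17}, which Park, Tian and Wang \cite{PTW} studied under rotational symmetry.

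The excess volume sits in one very long thin well, whose diameter is made small by shortening a single curve. Our next theorem shows that, under the hypotheses of Conjecture \ref{conL}, any excess volume is invisible to the intrinsic flat distance.

\begin{mainthm}[Intrinsic flat stability]\label{thmB}
Let $n\geq3$, $A,V>0$ and $\eps_j\to0$. Let $M_j$ be closed connected spin $n$-manifolds with smooth $1$-Lipschitz maps $f_j:M_j\to\bS^n$ of nonzero degree, such that
\[
R^j\geq n(n-1)-\eps_j,\qquad\MinA(M_j)\geq A,\qquad\vol(M_j)\leq V.
\]
Then $|\deg f_j|=1$ for large $j$, and
\[
M_j\xrightarrow{\ \cF\ }(\bS^n,g_{rd}).
\]
Moreover, there are smooth open sets $E_j\subset M_j$ with $|\partial E_j|\to0$ which, with the restricted distance of $M_j$, converge to $(\bS^n,g_{rd})$ in the $\VF$-sense.
\end{mainthm}

No diameter bound is assumed. The bound on $\MinA$ cannot be dropped, by \cite{Sw}. By Theorem \ref{thmA}, the bound on volume cannot be dropped and $\cF$ cannot be improved to $\VF$, even if a diameter bound is added.

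Conjecture \ref{conMN} is also stated in the literature with $\cF$ in place of $\VF$ \cite{SS}. That weaker statement is false too.

\begin{mainthm}[Collapse]\label{thmC}
For every $n\geq3$ there are smooth metrics $g_j$ satisfying \eqref{eq:std} with
\[
\vol(M_j)\to\omega_n,\qquad\diam(M_j)\to0.
\]
They converge to a point in the Gromov--Hausdorff sense and to the zero space in the $\cF$-sense.
\end{mainthm}

Sweeney also constructed spheres with increasingly many thin wells, following Ilmanen, and left open whether $\MinA$ stays bounded below along them. Sormani had suggested that such a sequence should satisfy the hypotheses of Conjecture \ref{conMN} \cite[Remark 9.4]{So}. We confirm this suggestion.

\begin{mainthm}[Many wells]\label{thmD}
For every $n\geq3$ there are smooth metrics $g_j\geq g_{rd}$ satisfying \eqref{eq:std}, with $\diam(M_j)\leq8$ and $\vol(M_j)\to\omega_n$, which converge to $(\bS^n,g_{rd})$ in the $\VF$-sense and have no Gromov--Hausdorff convergent subsequence.
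\end{mainthm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $g_j\geq g_{rd}$ & $\lim\vol(M_j)$ & GH-limit & $\cF$-limit\\
\hline
Theorem \ref{thmA}, $v<\infty$ & yes & $\omega_n+v$ & $\bS^n$ & $\bS^n$\\
Theorem \ref{thmA}, $v=\infty$ & yes & $\infty$ & $\bS^n$ & none\\
Theorem \ref{thmC} & no & $\omega_n$ & a point & zero\\
Theorem \ref{thmD} & yes & $\omega_n$ & none & $\bS^n$\\
\hline
\end{tabular}
\medskip
\caption{The examples. Each of them satisfies \eqref{eq:std}.}
\end{table}

The device used to shorten curves is the \emph{drawstring} of Kazaras and Xu \cite{KX1,KX2}, which grew out of examples of Lee, Naber and Neumayer \cite{LNN}. The shape of our drawstring metric and its $\log\log$ profile are adapted from theirs. Kazaras and Xu showed that a drawstring along a fixed codimension two submanifold keeps $\MinA$ above some positive constant, and they disproved the $\MinA$ stability conjectures for the torus and for the positive mass theorem. Here we need more. We prove that the loss in a varifold version of $\MinA$ is arbitrarily small, both for drawstrings and for wells of any depth. This gives the sharp constant in \eqref{eq:std} and lets us use the two constructions together. Drawstrings shorten distances, so at first sight Llarull's hypothesis excludes them. Inside a deep well, however, there is enough spare length to insert one while keeping $g_j\geq g_{rd}$.

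The proof of Theorem \ref{thmB} uses level sets of the norm of a spinor, an idea of Hirsch and Zhang \cite{HZ} in the spirit of Dong and Song \cite{DS}. The spinors come from the Vafa--Witten method \cite{VW}, whose sharp form on the sphere is due to Baum, Herzlich and B\"ar \cite{Bau,He,Ba}. We keep track of the sign of $\det df_j$ and of the dimension of the space of spinors; this replaces the bound on the number of preimages. The hypothesis on $\MinA$ then shows that whatever lies behind a small neck can be cut into pieces of small volume and small boundary.

\begin{remark}\label{rem:scope}
The examples satisfy the bound in \eqref{eq:std} for all stationary integral varifolds. Thus Theorems \ref{thmA}, \ref{thmC} and \ref{thmD} do not depend on whether $\MinA$ is defined with embedded, immersed or singular hypersurfaces. Theorem \ref{thmB} uses the bound only for locally area minimizing boundaries. These are smooth and embedded when $n\leq7$, but for $n\geq8$ our proof does need singular ones to be counted. It also needs the spin condition, which Wang, Wang, Xie and Zhu \cite{WWXZ} have removed from the rigidity theorem itself.
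\end{remark}

Section \ref{sec:bg} collects background. Section \ref{sec:constr} contains the two constructions, and Section \ref{sec:ex} uses them to prove Theorems \ref{thmA}, \ref{thmC} and \ref{thmD}. The spinor estimate is proved in Section \ref{sec:spin}, and Theorem \ref{thmB} in Section \ref{sec:stab}. These last two sections are independent of the examples.

\section{Background}\label{sec:bg}

Throughout, $n\geq3$, $m=n-1$, and $h$ is the unit round metric on $\bS^m$.

\subsection{Stationary varifolds}
We refer to \cite{Si}. A varifold $\bV$ on a closed $n$-manifold $M$ will be a Radon measure on the bundle of hyperplanes $P\subset T_xM$, and $\|\bV\|$ is its projection to $M$. It is stationary for $g$ if $\int\dv_PY\,d\bV=0$ for all smooth vector fields $Y$, where
\[
\dv_PY=\tfrac12\tr_P\mathcal L_Yg .
\]
Let $\mathcal V(g)$ be the set of nonzero stationary varifolds whose $m$-dimensional density is at least $1$ at $\|\bV\|$-almost every point, and put
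\[
\MinA_*(g)=\inf_{\bV\in\mathcal V(g)}\|\bV\|(M)\leq\MinA(M,g).
\]

\begin{lemma}\label{lem:var}
\textup{(a)} $\MinA_*(g_{rd})=\omega_m$.

\textup{(b)} Let $K\subset M$ be compact and let $g_i\to g$ in $C^\infty_{loc}(M\setminus K)$. Suppose that $\bV_i\in\mathcal V(g_i)$ have mass at most $A+o(1)$, and that their supports all meet a fixed compact subset of $M\setminus K$. Then a subsequence converges on $M\setminus K$ to a nonzero varifold of mass at most $A$, which is stationary on $M\setminus K$ and has density at least $1$ on its support there.
\end{lemma}

\begin{proof}
Both parts are standard consequences of the monotonicity formula, which gives density at least $1$ at every point of the support. For (a), the cone over $\bV\in\mathcal V(g_{rd})$ is stationary in $\bR^{n+1}$. Its density at infinity, $\|\bV\|(\bS^n)/\omega_m$, is at least its density at any point. Equality holds for the equator. For (b), mass bounds give a convergent subsequence, and stationarity passes to the limit. Monotonicity bounds the mass of small balls centered on $\spt\bV_i$ from below, locally uniformly in $M\setminus K$. So the limit has density at least $1$ at each point of $M\setminus K$ which is a limit of points of the supports.
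\end{proof}

\subsection{Intrinsic flat convergence}
We use the integral currents of Ambrosio and Kirchheim \cite{AK}. The flat norm of an integral current $T$ in a complete metric space is
\[
\mathbb F(T)=\inf\{\bM(T')+\bM(T''):T=T'+\partial T''\},
\]
where $T',T''$ are integral. The intrinsic flat distance \cite{SW} between oriented manifolds $M,M'$ is the infimum of $\mathbb F(\iota_\#\cur M-\iota'_\#\cur{M'})$ over distance preserving embeddings $\iota,\iota'$ into a common complete metric space. The same definition applies to sets of finite perimeter in them. Convergence in the $\VF$-sense means $\cF$-convergence together with convergence of the masses.

We write $|G|$ and $\Per(G)$ for the volume and perimeter of $G\subset M$. If $\varphi,\psi:M\to\ell^\infty$ are $1$-Lipschitz and $\|\varphi-\psi\|\leq\delta$ on $\overline G$, the homotopy formula for the linear homotopy gives
\begin{equation}\label{eq:homotopy}
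\mathbb F(\varphi_\#\cur G-\psi_\#\cur G)\leq C_n\delta\,(|G|+\Per(G)).
\end{equation}
We also need Gromov's isoperimetric inequality in the following form.

\begin{theorem}[Wenger \cite{We}]\label{thm:iso}
For $k\geq1$, every integral $k$-cycle $T$ in a Banach space is the boundary of an integral current of mass at most $C_k\bM(T)^{(k+1)/k}$.
\end{theorem}

\section{Wells and Drawstrings}\label{sec:constr}

Let $(M,g)$ be a closed $n$-manifold containing a ball $B(p,r_1)$, $r_1\leq1$, isometric to a ball of the unit sphere. A \emph{well of radius $\delta<r_1$} at $p$ is a metric which equals $g$ outside $B(p,\delta)$ and has the form
\[
N(r)^2dr^2+\sin^2r\;h
\]
in polar coordinates on $B(p,\delta)$. Here $N\geq1$ is smooth, and $\{N>1\}$ is an interval with closure in $(0,\delta)$. The \emph{depth} of the well is $\int_0^\delta N\,dr$.

\begin{prop}[Wells]\label{propW}
\textup{(a)} For every $\delta\in(0,r_1)$ and $\eps>0$ there is a family of wells of radius $\delta$, all with the same interval $\{N>1\}$, and with $R\geq n(n-1)-\eps$ on $B(p,\delta)$. Along the family the depth increases continuously from $\delta$ to $\infty$, and the added volume increases continuously from $0$ to $\infty$.

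\textup{(b)} If $\MinA_*(g)>A$, there is $\delta_0>0$ such that every well at $p$ of radius at most $\delta_0$ has $\MinA_*>A$, whatever its depth.
\end{prop}

\begin{prop}[Drawstrings]\label{propD}
Let $(M,g)$ be a closed $n$-manifold with $\MinA_*(g)>A$, containing an open set isometric to $(I\times\bS^m,\,dt^2+\rho(t)^2h)$, where $I$ is an open interval. Let $a\in C_c^\infty(I)$ be nonnegative, with $\{a>0\}$ an interval. Let $X\subset\bS^m$ be finite and nonempty, and let $\eps>0$.

Then there are $\kappa\in(0,1]$ and smooth functions $U=U_\tau:\bS^m\to[0,1]$, equal to $1$ on $X$ and tending to $0$ in $C^\infty_{loc}(\bS^m\setminus X)$ as $\tau\to0$, such that the metrics
\begin{equation}\label{eq:ds}
g_\tau=e^{-2aU}dt^2+e^{2bU}\rho^2h,\qquad b=\frac{1+\kappa}{m-1}\,a,
\end{equation}
extended by $g$, have the following properties.
\begin{enumerate}
\item For small $\tau$, $R_{g_\tau}\geq R_g-\eps$.
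\item For small $\tau$, $\MinA_*(g_\tau)>A$.
\item As $\tau\to0$, $\vol(g_\tau)\to\vol(g)$, and the $g_\tau$-distance from $(t,x)$ to $\{t\}\times X$ is at most $\rho(t)\,d_h(x,X)+o(1)$, uniformly in $(t,x)$.
\end{enumerate}
\end{prop}

The curves $I\times X$ are the strings. Along them the length element is $e^{-a}dt$.

\subsection{Constructing the well}
As in Lee and Sormani \cite{LeS}, we prescribe a mass function.

\begin{proof}[Proof of Proposition \ref{propW}(a)]
Put $\rho=\sin r$. For a function $\mu(\rho)$ and a parameter $s$, the metric
\[
\frac{d\rho^2}{\Phi_s(\rho)}+\rho^2h,\qquad\Phi_s=1-\rho^2-s\mu\rho^{1-m},
\]
has scalar curvature $m\rho^{-m}\bigl(\rho^{m-1}(1-\Phi_s)\bigr)'=n(n-1)+sm\rho^{-m}\mu'$.

Let $\beta$ be smooth and nonincreasing, equal to $1$ on $[0,\delta/4]$, and vanishing exactly on $[\delta/2,\infty)$. Choose $c>0$ with $mc\rho^{-m}\beta'\geq-\eps$, and then $\rho_1<\delta/4$ with $\rho_1^{m-1}<c$. Let $\alpha$ be smooth and nondecreasing, vanishing exactly on $[0,\rho_1/2]$, and equal to $1$ on $[\rho_1,\infty)$. Set $\mu=c\alpha\beta$.

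Since $\Phi_1(\rho_1)<0$, there is a first $s_*\in(0,1)$ for which $\Phi_{s_*}$ has a zero in $(0,\sin\delta]$. For $0<s<s_*$ we obtain a well with $N=\cos r/\sqrt{\Phi_s(\sin r)}$, and $R\geq n(n-1)-\eps$ because $\mu'\geq c\beta'$. The zero of $\Phi_{s_*}$ is an interior minimum, so $\Phi_{s_*}^{-1/2}$ is not integrable near it. By monotone convergence, the depth and the volume tend to infinity as $s\uparrow s_*$.
\end{proof}

\subsection{Minimal hypersurfaces and wells}

\begin{proof}[Proof of Proposition \ref{propW}(b)]
Otherwise there are wells $g_i$ with radii tending to zero, and $\bV_i\in\mathcal V(g_i)$ of mass at most $A+o(1)$. On $B(p,r_1)$ the field $\sin r\,N^{-1}\partial_r$ has $\dv_P=m\cos r/N>0$ for every hyperplane $P$. Hence $\spt\bV_i$ is not contained in $B(p,r_1)$. Lemma \ref{lem:var}(b) gives a nonzero limit $\bV$ on $M\setminus\{p\}$, which we extend by zero. It suffices to show that $\bV$ is stationary on $M$, since this contradicts $\MinA_*(g)>A$.

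Let $\nu_r$ be the radial component of the unit normal to $P$. In the round metric,
\[
\dv_P\bigl(\eta(r)\sin^{1-m}r\,\partial_r\bigr)=\eta'\sin^{1-m}r\,(1-\nu_r^2)+m\eta\cos r\sin^{-m}r\,\nu_r^2 .
\]
For small $s$, let $\eta$ vanish near $0$, be nondecreasing on $[0,r_1/2]$, equal $r/(4s)$ on $[s,2s]$ and $1$ on $[4s,r_1/2]$, and be a fixed cutoff on $[r_1/2,r_1)$. The divergence is then nonnegative for $r\leq r_1/2$, at least $cs^{-m}$ for $s\leq r\leq2s$, and bounded independently of $s$ elsewhere. Therefore
\[
\|\bV\|(\{s\leq r\leq2s\})\leq Cs^m .
\]
Now multiply a smooth vector field by a cutoff which vanishes for $r\leq s$ and equals $1$ for $r\geq2s$. The derivative of the cutoff contributes $O(s^{m-1})$ to the first variation. Letting $s\to0$ shows that $\bV$ is stationary.
\end{proof}

\subsection{The profile of the drawstring}
For the rest of this section, $r=d_h(\cdot,X)$. Fix $r_0\leq\frac14$ so that the balls of radius $2r_0$ about the points of $X$ are disjoint. Fix a cutoff $0\leq\chi(r)\leq1$, equal to $1$ on $[0,r_0]$ and supported in $[0,2r_0)$. For $0<\tau\leq\frac18$ define
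\[
z=1-\cos r,\qquad G=\log\frac1{z+\tau},\qquad\sigma=\frac1{\log\log(1/\tau)},\qquad U=\sigma\chi\log G .
\]
For $r\leq2r_0$ we have $z+\tau\leq\frac14$, so $G\geq1$. Thus $U$ is smooth, $0\leq U\leq1$, and $U=1$ on $X$. As $\tau\to0$ we have $\sigma\to0$ and $U\to0$ in $C^\infty_{loc}(\bS^m\setminus X)$. This gives item (3) of Proposition \ref{propD}, for any $\kappa\leq1$, by dominated convergence. For the distance estimate, use the shortest $h$-geodesic from $x$ to $X$ in the slice $\{t\}\times\bS^m$.

Below, $U'=dU/dr$, and $\nabla,\Delta$ refer to $h$.

\begin{lemma}\label{lem:U}
For $r\leq r_0$ we have $U'\leq0$ and $r|U'|\leq2\sigma$. For each $\Lambda>0$ there is $C_\Lambda$ such that, for small $\tau$,
\[
-\Delta U-\Lambda\bigl(U+|\nabla U|^2\bigr)\geq-C_\Lambda\sigma\quad\text{on }\bS^m.
\]
\end{lemma}

\begin{proof}
On $\{r\geq r_0\}$ we have $\|U\|_{C^2}\leq C\sigma$, so assume $r\leq r_0$. Then $U'=-\sigma\sin r/((z+\tau)G)$, and $r\sin r\leq2z$ gives the first claim.

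Since $\Delta z=m(1-z)$, $|\nabla z|^2=z(2-z)$ and $m\geq2$,
\[
-\Delta G=\frac{m(1-z)}{z+\tau}-\frac{z(2-z)}{(z+\tau)^2}\geq\frac{2\tau}{(z+\tau)^2}-1 .
\]
Also $-\Delta U=\sigma(-\Delta G/G+|\nabla G|^2/G^2)$ and $|\nabla U|^2=\sigma^2|\nabla G|^2/G^2$. If $\Lambda\sigma\leq\frac12$, it follows that
\begin{align*}
\sigma^{-1}\bigl(-\Delta U-\Lambda U-\Lambda|\nabla U|^2\bigr)
&\geq\frac{2\tau}{(z+\tau)^2G}+\frac{z(2-z)}{2(z+\tau)^2G^2}-1-\Lambda\log G\\
&\geq\frac{e^G}{2G^2}-1-\Lambda\log G .
\end{align*}
The last expression is bounded below on $G\geq1$.
\end{proof}

\subsection{Scalar curvature of the drawstring}
We prove item (1) of Proposition \ref{propD} for each fixed $\kappa\in(0,1]$. The scalar curvature of $e^{2u}dt^2+e^{2w}h$ is
\begin{align*}
&e^{-2w}\bigl[m(m-1)-2\Delta((m-1)w+u)-(m-1)(m-2)|\nabla w|^2-2|\nabla u|^2\\
&\qquad\quad-2(m-2)\langle\nabla w,\nabla u\rangle\bigr]-me^{-2u}\bigl[2w_{tt}-2u_tw_t+(m+1)w_t^2\bigr].
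\end{align*}
In \eqref{eq:ds} we have $u=-aU$ and $w=\log\rho+bU$, so $(m-1)w+u=(m-1)\log\rho+\kappa aU$. With $C$ independent of $\tau$,
\[
R_{g_\tau}\geq R_g+ae^{-2w}\bigl(-2\kappa\Delta U-C|\nabla U|^2\bigr)-C(a+|a'|+|a''|)U .
\]
Because $\{a>0\}$ is an interval, $a'$ and $a''$ vanish wherever $a$ does. So for every $\eta>0$ there is $C_\eta$ with $a+|a'|+|a''|\leq\eta+C_\eta a$. On $\spt a$, the factor $e^{-2w}$ lies between positive constants. Hence, for some $\Lambda$ depending on $\kappa$ and $\eta$ but not on $\tau$,
\[
R_{g_\tau}\geq R_g-C\eta+2\kappa ae^{-2w}\bigl(-\Delta U-\Lambda(U+|\nabla U|^2)\bigr).
\]
Take $C\eta\leq\eps/2$ and apply Lemma \ref{lem:U}.

\subsection{Minimal hypersurfaces and drawstrings}
We show that item (2) holds whenever $\kappa$ and $\tau$ are both sufficiently small. This completes the proof of Proposition \ref{propD}: one first fixes a small $\kappa$ and then lets $\tau\to0$. Constants in this subsection are independent of $\kappa$ and $\tau$.

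The difficulty is that for $n=3$ a surface could fold along a string in the limit, and the limit would then not be stationary. We rule this out by estimating the force that the string exerts on the surface.

Work on $I\times\{0<r\leq r_0\}$. Let $\nu_t$ and $\nu_r$ be the components of the $g_\tau$-unit normal of a hyperplane $P$ along the unit vectors in the $t$ and $r$ directions. Half the trace over $P$ of the derivative of \eqref{eq:ds} with respect to the value of $U$ is
\begin{equation}\label{eq:q}
q=-a(1-\nu_t^2)+b(m-1+\nu_t^2)=\kappa a+(a+b)\nu_t^2 .
\end{equation}
Thus a fixed smooth vector field $Y$ satisfies $\dv_PY=Y(U)q+O(1)$ in the metric $g_\tau$. By Lemma \ref{lem:U}, on compact subsets of $I$,
\begin{equation}\label{eq:force}
|\dv_PY|\leq C_Y\Bigl(1+\kappa|U'|+\sigma\frac{\nu_t^2}{r}\Bigr).
\end{equation}
Fix an open interval $I'$ with $\spt a\subset I'\Subset I$, and put $\mathcal N_s=I'\times\{r<s\}$.

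\begin{lemma}\label{lem:nonconc}
If $\kappa$ and $\tau$ are small, then every $\bV\in\mathcal V(g_\tau)$ gives no mass to $I\times X$ and satisfies
\[
\int_{\mathcal N_{r_0/2}}\Bigl(r^{-1/2}+|U'|+\frac{\nu_t^2}{r}\Bigr)\,d\bV\leq C\|\bV\|(M).
\]
\end{lemma}

\begin{proof}
Curves carry no mass, by the monotonicity formula and $m\geq2$. For a radial field we have the exact formula
\[
\dv_P\bigl(y(r)\partial_r\bigr)=y'(1-\nu_r^2)+y\cot r\,(m-2+\nu_r^2+\nu_t^2)+yU'q .
\]
Take $y=2+\sqrt r-U$, so that $1\leq y\leq3$. If $\sigma\leq\frac18$, Lemma \ref{lem:U} gives
\[
y'=\frac1{2\sqrt r}+|U'|\leq\frac1{2r}\leq y\cot r .
\]
The first two terms of the divergence therefore sum to at least $y'+\nu_t^2/(2r)$.

Let $\bar a=\max a$, and suppose $6\kappa\bar a\leq1$ and $72\sigma\bar a\leq1$. Since $b\leq2a$,
\[
|yU'q|\leq3|U'|(\kappa\bar a+3\bar a\nu_t^2)\leq\frac12|U'|+\frac{\nu_t^2}{4r}.
\]
Hence
\[
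\dv_P(y\partial_r)\geq\frac14\Bigl(r^{-1/2}+|U'|+\frac{\nu_t^2}r\Bigr).
\]
Test stationarity with $\xi\,\eta(r)\,y\,\partial_r$. Here $0\leq\xi\leq1$ is a fixed cutoff, equal to $1$ on $\mathcal N_{r_0/2}$ and compactly supported in $I\times\{r<r_0\}$, and $0\leq\eta\leq1$ is nondecreasing and vanishes near $0$. The derivative of $\xi$ contributes a bounded term. The derivative of $\eta$ contributes $\xi\eta'y(1-\nu_r^2)\geq0$. Letting $\eta\uparrow1$ proves the estimate.
\end{proof}

Suppose now that $(\kappa_i,\tau_i)\to0$, and that the corresponding metrics $g_i$ carry $\bV_i\in\mathcal V(g_i)$ of mass at most $A+o(1)$. Let $K=\spt a\times X$, so that $g_i\to g$ smoothly away from $K$. For $s\leq r_0/2$, Lemma \ref{lem:nonconc} gives
\[
\|\bV_i\|(\mathcal N_s)\leq C\sqrt s\,\|\bV_i\|(M).
\]
In particular the supports meet $M\setminus\mathcal N_s$ for a fixed small $s$. Pass to a subsequence converging as measures to $\bV$. Then $\|\bV\|(K)=0$. By Lemma \ref{lem:var}(b), $\bV$ is nonzero, has mass at most $A$, and has density at least $1$ almost everywhere.

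Let $Y$ be a smooth vector field. Outside $\mathcal N_s$, its divergences with respect to $g_i$ converge uniformly to its divergence with respect to $g$. Inside, \eqref{eq:force} and Lemma \ref{lem:nonconc} give
\[
\int_{\mathcal N_s}\bigl|\dv^{g_i}_PY-\dv^g_PY\bigr|\,d\bV_i\leq C_Y(\sqrt s+\kappa_i+\sigma_i).
\]
Letting $i\to\infty$ and then $s\to0$, we obtain $\int\dv_P^gY\,d\bV=0$. Thus $\bV\in\mathcal V(g)$, contradicting $\MinA_*(g)>A$. \qed

\section{Manifolds with Wells and Drawstrings}\label{sec:ex}

In each proof we set $\eps=1/(n^2j)$ and $A=(1-\eps)\omega_m$. Starting from $g_{rd}$, which has $\MinA_*>A$ by Lemma \ref{lem:var}(a), we construct a metric $\tilde g$ with
\begin{equation}\label{eq:tilde}
R_{\tilde g}\geq n(n-1)-2\eps,\qquad\MinA_*(\tilde g)>A.
\end{equation}
Then $g_j=(1-\eps)^{-2/m}\tilde g$ satisfies \eqref{eq:std}. The scale factor is larger than $1$ and tends to $1$.

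\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose first that $v<\infty$. By Proposition \ref{propW} there is a well at $p\in\bS^n$ of radius $\delta\leq\eps$, with added volume $v$, $R\geq n(n-1)-\eps$ and $\MinA_*>A$. Write it as $dt^2+\rho(t)^2h$ with $dt=N\,dr$. Apply Proposition \ref{propD} with $a=\log N$ and $X=\{x_0\}$ a single point. For small $\tau$, the resulting metric $\tilde g$ satisfies \eqref{eq:tilde}, and its volume is within $\eps$ of $\omega_n+v$. On $B(p,\delta)$,
\[
\tilde g=N^{2-2U}dr^2+e^{2bU}\sin^2r\;h\ \geq\ g_{rd}.
\]
The radial segment in the direction $x_0$ has $\tilde g$-length $\delta$. By item (3) of Proposition \ref{propD}, for small $\tau$ every point of the well is within $\tilde g$-distance $5\delta$ of $p$. Since $\tilde g=g_{rd}$ outside the well,
\[
d_{g_{rd}}\leq d_{\tilde g}\leq d_{g_{rd}}+10\delta .
\]
This proves the claims about distance and volume, and already contradicts both conjectures. By Theorem \ref{thmB}, the $\cF$-limit of any subsequence is the unit sphere, whose mass is $\omega_n<\omega_n+v$. So no subsequence converges in the $\VF$-sense.

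For $v=\infty$, make the same construction with $\delta$ fixed first and the depth $\ell$ very large. Let $r_->0$ be the left endpoint of $\{N>1\}$, which does not depend on $\ell$. Before the drawstring is inserted, the part $r_-\leq r\leq\delta$ of the well has $t$-length at least $\ell-1$, and its metric is at least $g_-=dt^2+\sin^2r_-\,h$.

Fix smooth functions $\pi_0,\dots,\pi_n$ compactly supported in $(0,1)\times(\bS^m\setminus\{x_0\})$, with $g_-$-gradients at most $\frac12$, $|\pi_0|\leq1$, and
\[
c=\int\pi_0\,d\pi_1\wedge\dots\wedge d\pi_n>0.
\]
Replace each $\pi_i$ by the sum of $\lfloor\ell-1\rfloor$ disjoint translates in $t$, placed in this part of the well. For small $\tau$ the sums are $1$-Lipschitz on $M_j$. They extend to any ambient metric space with the same bounds. Evaluating an identity $\iota_\#\cur{M_j}-\iota'_\#\cur{\bS^n}=T'+\partial T''$ on the extensions gives
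\[
c\lfloor\ell-1\rfloor\leq\omega_n+\bM(T')+\bM(T'').
\]
As $c$ does not depend on $\ell$, we can choose $\ell$ so that both $d_\cF(M_j,\bS^n)$ and $\vol(M_j)$ exceed $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $g_{rd}=dt^2+\sin^2t\,h$ with $I=(0,\pi)$. Apply Proposition \ref{propD} with an $\eps$-dense finite set $X$, and with $a=\log(1/\eps)$ on $[\eps,\pi-\eps]$. For small $\tau$, the resulting metric $\tilde g$ satisfies \eqref{eq:tilde}, and its volume is within $\eps$ of $\omega_n$.

The meridians over $X$ have length at most $(2+\pi)\eps$, and they all pass through the poles. Every point is within $2\eps$ of one of them. Hence $\diam(\tilde g)\leq15\eps$. Applying \eqref{eq:homotopy} to an isometric embedding and a constant map gives
\[
d_\cF(M_j,\mathbf 0)\leq C_n\diam(M_j)\vol(M_j)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Choose $j$ disjoint balls in $\bS^n$. Using Proposition \ref{propW} once in each ball, insert wells of depth $1$ and radius at most $\eps$, keeping $\MinA_*>A$ at every step. The result $\tilde g\geq g_{rd}$ satisfies \eqref{eq:tilde}. Its volume exceeds $\omega_n$ by at most $j\omega_m\eps^m\to0$.

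A round geodesic between points outside the wells can be rerouted along their boundary spheres, which multiplies its length by at most $\pi/2$. Thus $\diam(\tilde g)\leq\pi^2/2+2$, and $\diam(M_j)\leq8$. The $j$ tips of the wells are at mutual distance at least $2$, so no subsequence converges in the Gromov--Hausdorff sense. The $\VF$-convergence follows from the convergence of volume and Theorem \ref{thmB}, or alternatively from \cite[Theorem 1.1]{APS}.
\end{proof}

\section{Almost Killing Spinors}\label{sec:spin}

Let $f:M\to\bS^n$ be smooth and $1$-Lipschitz, with $M$ oriented. At each point there are positively oriented orthonormal bases $e_i$ and $\bar e_i$ such that
\[
df(e_i)=\lambda_i\bar e_i,\qquad1\geq\lambda_1\geq\dots\geq\lambda_{n-1}\geq|\lambda_n|.
\]
Put $J=\det df=\prod\lambda_i$ and $L=\sum\lambda_i$. Since $1-xy\leq(1-x)+(1-y)$ for $x,y\in[-1,1]$,
\begin{equation}\label{eq:JL}
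0\leq1-J\leq n-L.
\end{equation}

\begin{prop}\label{propS}
Let $M$ be closed, connected and spin, with $R\geq n(n-1)-\eps$ and $0<\eps\leq\frac1{16}$. Suppose $\deg f=k>0$. Then there are a Hermitian vector bundle over $M$, a continuous Hermitian endomorphism $Q$ of it, and a complex vector space $\cH$ of smooth sections with $\dim\cH\geq k$, such that:
\begin{enumerate}
\item At each point $Q\geq1-J$, and at most one eigenvalue of $Q$, counted with multiplicity, is less than $2$.
\item For all $\phi\in\cH$,
\[
\int_M\bigl|\nabla|\phi|^2\bigr|+\int_M\langle Q\phi,\phi\rangle\leq C_n\eps^{1/4}\int_M|\phi|^2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be the complex spinor bundle, with Clifford multiplication $c$ satisfying $c(Y)^2=-|Y|^2$; we refer to \cite{LM}. Let $\Xi=\bC^{2^{\lfloor n/2\rfloor}}$, and let $\cD$ be the Dirac operator on $S\otimes\Xi$, with the trivial connection on $\Xi$. Norms $\|\cdot\|$ are taken in $L^2$. Put
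\[
\cT_Y\phi=\nabla_Y\phi+\tfrac1nc(Y)\cD\phi,\qquad\gamma^2=\frac{n^2}4-\frac{n\eps}{4(n-1)},\quad\gamma>0.
\]
Then $n-2\gamma\leq\eps$. The Lichnerowicz formula gives Friedrich's estimate
\begin{equation}\label{eq:Fr}
\|\cT\phi\|^2=\frac{n-1}n\|\cD\phi\|^2-\frac14\int R|\phi|^2\leq\frac{n-1}n\bigl(\|\cD\phi\|^2-\gamma^2\|\phi\|^2\bigr).
\end{equation}
In particular $\cD$ has no spectrum in $(-\gamma,\gamma)$. We also have
\begin{equation}\label{eq:grad}
Y|\phi|^2=2\operatorname{Re}\langle\cT_Y\phi,\phi\rangle-\tfrac2n\operatorname{Re}\langle c(Y)\cD\phi,\phi\rangle .
\end{equation}
We first construct $Q$ and $\cH$ and prove (2), separately in each parity.

\emph{Even dimensions.} Let $\hat c$ be a linear map from $\bR^{n+1}$ to the Hermitian endomorphisms of $\Xi$, with $\hat c(y)^2=|y|^2$. The $\pm1$-eigenbundles $W^\pm$ of $\hat c(y)$ over $\bS^n$ are the Bott bundles, whose Chern characters integrate to $\pm1$ in some order. We use the same letters for their pullbacks by $f$, and let $\Pi=\frac12(1+\hat c(f))$.

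Since $\hat A(M)=0$, the Atiyah--Singer theorem shows that
\[
\Pi\cD:\Gamma(S^+\otimes W^+)\to\Gamma(S^-\otimes W^+)
\]
has index $\pm\deg f$, with a universal sign. Replacing $\hat c$ by $-\hat c$ once and for all if necessary, the index is $k$. Let $\cH$ be the kernel.

The endomorphisms $T_i=\sqrt{-1}\,c(e_i)\otimes\hat c(\bar e_i)$ are commuting Hermitian involutions of
\[
\mathcal S=(S^+\otimes W^+)\oplus(S^-\otimes W^-),
\]
and they exchange the two summands. Let $\cB=\sum\lambda_iT_i$, and let $Q=n-|\cB|\geq0$ on $S^+\otimes W^+$. For $\phi\in\cH$,
\[
\cD\phi=[\cD,\Pi]\phi=-\tfrac{\sqrt{-1}}2\,\cB\phi,
\qquad
|\cD\phi|^2\leq\tfrac n4\langle|\cB|\phi,\phi\rangle=\tfrac{n^2}4|\phi|^2-\tfrac n4\langle Q\phi,\phi\rangle .
\]
By \eqref{eq:Fr}, $\|\cT\phi\|^2+\int\langle Q\phi,\phi\rangle\leq C\eps\|\phi\|^2$. The last term of \eqref{eq:grad} vanishes, because $\cD\phi$ takes values in $S\otimes W^-$. The Cauchy--Schwarz inequality now gives (2).

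\emph{Odd dimensions.} Let $\hat c_1,\dots,\hat c_n$ be anticommuting Hermitian involutions of $\Xi$, and put
\[
\mathsf u(y)=y_0+\sqrt{-1}\sum_{l=1}^ny_l\hat c_l,\qquad y\in\bR^{n+1}.
\]
On $\bS^n$ this map is unitary and represents the Bott generator of $K^1(\bS^n)$. Let $\Pi_\pm$ be the projections onto the positive and negative spectral subspaces $H_\pm$ of $\cD$.

By the Toeplitz index theorem \cite{BD}, the operator $\Pi_-\mathsf u(f):H_-\to H_-$ has index $\pm\int_M\hat A(M)\,\mathrm{ch}(\mathsf u\circ f)=\pm\deg f$, with a universal sign. Replacing each $\hat c_l$ by $-\hat c_l$ once and for all if necessary, the index is $k$. The kernel consists of smooth sections, because $\Pi_-\mathsf u(f)\Pi_-+\Pi_+$ is an elliptic pseudodifferential operator.

The endomorphisms $\mathsf u(f)^*\mathsf u(\bar e_i)$ are skew-Hermitian, square to $-1$, and anticommute. Hence $T_i=c(e_i)\otimes\mathsf u(f)^*\mathsf u(\bar e_i)$ are commuting Hermitian involutions of $\mathcal S=S\otimes\Xi$, and
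\[
\cB:=\sum\lambda_iT_i=\mathsf u(f)^*\,\cD\,\mathsf u(f)-\cD .
\]
Let $Q=n-\cB$, so that $0\leq Q\leq2n$. If $\psi$ lies in the kernel, then $\psi\in H_-$ and $\mathsf u(f)\psi\in H_+$. Thus $\int\langle\cB\psi,\psi\rangle\geq\gamma\|\psi\|^2+\int\langle|\cD|\psi,\psi\rangle$, which gives
\[
\int\langle Q\psi,\psi\rangle+\int\langle(|\cD|-\gamma)\psi,\psi\rangle\leq(n-2\gamma)\|\psi\|^2\leq\eps\|\psi\|^2 .
\]
Let $\phi$ be the spectral projection of $\psi$ to the interval $[-\gamma-\sqrt\eps,-\gamma]$. Then $\|\psi-\phi\|^2\leq\sqrt\eps\|\psi\|^2$. So $\psi\mapsto\phi$ is injective on the kernel, and we let $\cH$ be its image. Using \eqref{eq:Fr}, we obtain
\[
\int\langle Q\phi,\phi\rangle+\|\cT\phi\|^2+\|(\cD+\gamma)\phi\|^2\leq C\sqrt\eps\,\|\phi\|^2 .
\]
Since $c(Y)$ is skew-Hermitian, we may replace $\cD$ by $\cD+\gamma$ in the last term of \eqref{eq:grad}. This gives (2).

\emph{The eigenvalues of $Q$.} In both cases $\mathcal S$ has rank $2^{n-1}$. The product $T_1\cdots T_n$ is a tensor product of Clifford volume elements. It acts on $\mathcal S$ by a sign $\varsigma$ which depends only on $n$ and the conventions fixed above, and not on $M$ or $f$. The map $c(e_i)c(e_l)\otimes1$ preserves $\mathcal S$, anticommutes with $T_i$ and $T_l$, and commutes with the other involutions. So all joint eigenspaces of the $T_i$ have the same dimension, which must be one. The eigenvalues of $\cB$ are therefore
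\[
\sum s_i\lambda_i,\qquad s\in\{\pm1\}^n,\quad\prod s_i=\varsigma .
\]
If $\varsigma=-1$, then $Q\geq2$ for the identity map of the unit sphere. This contradicts (2) as $\eps\to0$. Hence $\varsigma=1$.

Every admissible $s\neq(1,\dots,1)$ has at least two negative entries, and any sum of two or more of the $\lambda_i$ is nonnegative. So the corresponding eigenvalue is at most $\min\{L,n-2\}$. With \eqref{eq:JL}, this proves (1) for odd $n$.

For even $n$, $\cB$ exchanges the summands of $\mathcal S$. Its spectrum is symmetric, and each nonzero eigenvalue of $|\cB|$ has half of its multiplicity on $S^+\otimes W^+$. On that bundle $|\cB|\leq L$, and at most one eigenvalue exceeds $n-2$. This proves (1) for even $n$.
\end{proof}

\section{Intrinsic Flat Stability}\label{sec:stab}

Throughout this section $M$ is closed, connected and oriented, with $\MinA(M)\geq A$ and $\vol(M)\leq V$. The map $f:M\to\bS^n$ is smooth and $1$-Lipschitz, of degree $k>0$.

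\subsection{Sets with small boundary}
The following lemma produces a discrete sweepout in the spirit of Almgren--Pitts theory, using only minimization. See \cite{CL} for a related use of regions with small boundary.

\begin{lemma}\label{lem:chain}
Let $F\subset M$ have $\Per(F)<A$, and let $\tau>0$. There are sets $F=F_0,F_1,\dots,F_q$, with $F_q=\emptyset$ or $F_q=M$, such that
\[
\Per(F_i)\leq\Per(F),\qquad|F_i\triangle F_{i+1}|\leq\tau .
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the collection of sets which can be reached from $F$ by a finite chain satisfying these two inequalities. It is closed in $L^1$, by lower semicontinuity of perimeter and because a convergent sequence eventually comes within $\tau$ of its limit. By compactness of sets of bounded perimeter, some $G\in\mathcal C$ has least perimeter.

If $|G'\triangle G|\leq\tau$ and $\Per(G')<\Per(G)$, then $G'\in\mathcal C$, which is impossible. So $G$ minimizes perimeter in all small balls. By the regularity theory \cite[\S37]{Si}, its boundary is a closed embedded minimal hypersurface, smooth outside a set of dimension at most $n-8$. Its area is less than $A$, so it is empty. As $M$ is connected, $G$ is $\emptyset$ or $M$ up to a null set.
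\end{proof}

For $F\subset M$ of finite perimeter, define almost everywhere on $\bS^n$
\[
\theta_F(y)=\sum_{x\in F\cap f^{-1}(y)}\sgn J(x).
\]
Then $f_\#\cur F=\theta_F\cur{\bS^n}$. Since $f$ is $1$-Lipschitz, the total variation of $\theta_F$ is at most $\Per(F)$. Apply the Poincar\'e inequality on $\bS^n$ with an integer median $d(F)$ of $\theta_F$. It gives
\begin{equation}\label{eq:deg}
\Bigl|\int_FJ-d(F)\,\omega_n\Bigr|\leq\int_{\bS^n}|\theta_F-d(F)|\leq c_n\Per(F).
\end{equation}
Put $p_0=\min\{A,\omega_n/(4c_n)\}$. When $\Per(F)<p_0$, the integer $d(F)$ is determined by \eqref{eq:deg}, and $d(F)+d(M\setminus F)=k$.

\begin{lemma}\label{lem:thin}
Let $\Per(F)<p_0$. Then $d(F)\in\{0,k\}$. If $d(F)=0$, then for every isometric embedding $\iota:M\to\ell^\infty$ and every integer $l\geq1$,
\[
\mathbb F(\iota_\#\cur F)\leq C_n(l+1)\Bigl[\beta+\Bigl(\frac{2V}l+\beta\Bigr)^{\frac{n+1}n}\Bigr],\qquad\beta=\bigl((l+1)\Per(F)\bigr)^{\frac n{n-1}} .
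\]
\end{lemma}

\begin{proof}
Take a chain from Lemma \ref{lem:chain} with $\tau=\min\{V/l,\omega_n/2\}$. By \eqref{eq:deg},
\[
\omega_n|d(F_i)-d(F_{i+1})|\leq\tau+2c_n\Per(F)<\omega_n .
\]
So $d$ is constant along the chain, and $d(F)$ is $d(\emptyset)=0$ or $d(M)=k$.

Suppose $d(F)=0$, so that $F_q=\emptyset$. For any $G\subset F$, the numbers $|G\setminus F_i|$ go from $0$ to $|G|$ in steps of size at most $V/l$. If $|G|>2V/l$, one of them lies in $[V/l,2V/l]$. Split off the corresponding set $G\setminus F_i$ and continue with $G\cap F_i$. Starting from $G=F$, this process stops after at most $l$ cuts. It partitions $F$ into at most $l+1$ pieces, each of volume at most $2V/l$ and perimeter at most $(l+1)\Per(F)$.

For each piece $G$, Theorem \ref{thm:iso} gives $T'$ with $\partial T'=\partial\iota_\#\cur G$ and $\bM(T')\leq C\beta$. Applied again, it gives $T''$ with $\partial T''=\iota_\#\cur G-T'$ and $\bM(T'')\leq C(2V/l+\beta)^{(n+1)/n}$. Summing over the pieces proves the estimate.
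\end{proof}

\subsection{The spherical region}
We now begin the proof of Theorem \ref{thmB}. Orient $M_j$ so that $k=\deg f_j>0$. We may assume $\eps_j>0$. We drop the index $j$, take it large, and write $o(1)$ for quantities tending to zero as $j\to\infty$. Let $Q$ and $\cH$ be as in Proposition \ref{propS}, and put $\eta=C_n\eps_j^{1/4}$.

\begin{lemma}\label{lem:core}
For each $\phi\in\cH$ with $\|\phi\|=1$ there is a smooth open set $E(\phi)$, on which $|\phi|^2>1/(2V)$, such that
\[
\Per(E(\phi))+\int_{E(\phi)}(1-J)\leq3\eta V,\qquad d(E(\phi))=k .
\]
The intersection of any fixed number of these sets has volume $k\omega_n+o(1)$.
\end{lemma}

\begin{proof}
Let $E_s=\{|\phi|^2>s\}$. By Proposition \ref{propS} and the coarea formula,
\[
\int_0^\infty\Bigl(\Per(E_s)+\int_{E_s}(1-J)\Bigr)ds\leq\eta,\qquad\int_{1/(2V)}^\infty|E_s|\,ds\geq\frac12 .
\]
So for some regular value $s>1/(2V)$, the set $E=E_s$ is nonempty and satisfies $\Per(E)+\int_E(1-J)\leq3\eta|E|$. By \eqref{eq:deg},
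\[
d(E)\,\omega_n\geq\bigl(1-3(1+c_n)\eta\bigr)|E|>0 .
\]
Lemma \ref{lem:thin} gives $d(E)=k$, and then $|E|=k\omega_n+o(1)$.

Let $F$ be the union of a fixed number of such sets. Both $\Per(F)$ and $\int_F(1-J)$ are $o(1)$. Hence $|F|=d(F)\omega_n+o(1)\leq k\omega_n+o(1)$. Each of the sets thus fills $F$ up to volume $o(1)$, and so does their intersection.
\end{proof}

\begin{lemma}\label{lem:one}
For large $j$, $k=1$.
\end{lemma}

\begin{proof}
Suppose $k\geq2$ along a subsequence. Choose orthonormal $\phi_1,\phi_2\in\cH$, and put $\phi_z=z_1\phi_1+z_2\phi_2$ for unit vectors $z\in\bC^2$. Fix a finite set $Z$ of unit vectors which is $(\omega_n/(32V))^{1/2}$-dense in the unit sphere. Let
\[
\Omega=\bigl\{|\phi_1|^2+|\phi_2|^2\leq4/\omega_n\bigr\}\cap\bigcap_{z\in Z}E(\phi_z).
\]
The first set omits volume at most $\omega_n/2$. By Lemma \ref{lem:core}, $|\Omega|\geq\omega_n$ for large $j$. By the choice of $Z$, we have $|\phi_z|^2\geq1/(8V)$ on $\Omega$ for \emph{every} unit vector $z$.

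At each $x\in\Omega$, some $\phi_z(x)$ is orthogonal to a lowest eigenvector of $Q$. By item (1) of Proposition \ref{propS}, at this point
\[
\langle Q\phi_1,\phi_1\rangle+\langle Q\phi_2,\phi_2\rangle\geq\langle Q\phi_z,\phi_z\rangle\geq2|\phi_z|^2\geq\frac1{4V}.
\]
Integration gives $2\eta\geq\omega_n/(4V)$, which is false for large $j$.
\end{proof}

Fix one of the sets $E=E(\phi)$. We have shown that
\begin{equation}\label{eq:E}
\Per(E)=o(1),\quad|E|=\omega_n+o(1),\quad\int_{\bS^n}|\theta_E-1|=o(1),\quad d(M\setminus E)=0 .
\end{equation}

\subsection{Distances}
As in the theorem of Allen, Perales and Sormani \cite{APS}, convergence of volume forces most distances to converge. Here $f$ need not be a diffeomorphism and $E$ has boundary, so we give a direct argument with the maximal function.

\begin{lemma}\label{lem:dist}
There are a Borel set $W\subset E$ with $|E\setminus W|=o(1)$ and a positive number $\delta=o(1)$ such that, for all $x,x'\in W$,
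\[
d_{\bS^n}(f(x),f(x'))\leq d_M(x,x')\leq d_{\bS^n}(f(x),f(x'))+\delta .
\]
\end{lemma}

\begin{proof}
Only the second inequality needs proof. Let $\mu$ be the pushforward by $f$ of the volume measure of $E$, and let $n_E(y)=\#(E\cap f^{-1}(y))$. The area formula gives $\mu\geq n_E\vol$, and $n_E\geq|\theta_E|$. Comparing total masses using \eqref{eq:E}, we find that $n_E-1$ is $o(1)$ in $L^1$ and that $\mu-\vol$ is $o(1)$ in total variation. Let $\nu$ be the sum of $|\mu-\vol|$ and four times the pushforward of the area measure of $\partial E$. Then $\nu(\bS^n)=o(1)$.

Let $Y_0$ be the set of regular values $y\notin f(\partial E)$ such that
\[
n_E(y)=\theta_E(y)=1,\qquad\nu(B(y,s))\leq|B(y,s)|\ \text{ for all }s>0.
\]
By Sard's theorem and the weak maximal inequality, $|\bS^n\setminus Y_0|=o(1)$. Put $W=E\cap f^{-1}(Y_0)$. Then $|E\setminus W|=\mu(\bS^n\setminus Y_0)=o(1)$.

Given a $1$-Lipschitz function $u:M\to[0,4]$, define
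\[
\tilde u(y)=\sum_{x\in E\cap f^{-1}(y)}u(x)\sgn J(x).
\]
For $x\in W$, the function $\tilde u$ is continuous at $f(x)$, with value $u(x)$. For a smooth $(n-1)$-form $\alpha$ on $\bS^n$, Stokes' theorem gives
\[
\int_{\bS^n}\tilde u\,d\alpha=\int_{\partial E}u\,f^*\alpha-\int_Edu\wedge f^*\alpha .
\]
Since $|f^*\alpha|\leq|\alpha|\circ f$, the function $\tilde u$ has bounded variation and $|D\tilde u|\leq\vol+\nu$.

Let $\tilde u_s(y)$ be the average of $\tilde u$ over $B(y,s)$, where $s\leq1$, and let $b_s$ be the volume of this ball. For $y\in Y_0$, the Poincar\'e inequality on the balls $B(y,2^{-i}s)$ gives $|\tilde u(y)-\tilde u_s(y)|\leq C_ns$.

Averaging commutes with rotations, and every unit tangent vector of $\bS^n$ extends to a Killing field of length at most $1$. Hence $\tilde u_s$ is Lipschitz with constant at most $1+\nu(\bS^n)/b_s$. For $x,x'\in W$ we conclude that
\[
|u(x)-u(x')|\leq d_{\bS^n}(f(x),f(x'))+\delta,\qquad\delta=2C_ns+\pi\nu(\bS^n)/b_s .
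\]
Let $s\to0$ slowly enough that $\delta=o(1)$. Finally take $u=\min\{d_M(x,\cdot),4\}$, and note that $\pi+\delta<4$ for large $j$.
\end{proof}

\subsection{The flat estimate}

\begin{proof}[Proof of Theorem \ref{thmB}]
The claim about the degree is Lemma \ref{lem:one}. In the manner of Lakzian and Sormani \cite{LaS}, we join the two spaces along the set where distances are controlled. Extend the two metrics to $M\sqcup\bS^n$ by
\[
d(x,y)=\delta+\inf_{w\in W}\bigl(d_M(x,w)+d_{\bS^n}(f(w),y)\bigr),\qquad x\in M,\ y\in\bS^n.
\]
By Lemma \ref{lem:dist} this is a metric. Embed the resulting compact space isometrically in $\ell^\infty$. We obtain isometric embeddings $\iota$ of $M$ and $\iota'$ of $\bS^n$ with
\[
\|\iota(x)-\iota'(f(x))\|\leq\delta+2d_M(x,W).
\]

Choose a positive $\zeta=o(1)$ with $|E\setminus W|\leq\zeta^2$. By the coarea formula there is $s\in(0,\zeta)$ such that $E'=E\cap\{d_M(\cdot,W)<s\}$ has perimeter at most $\Per(E)+2\zeta$. We have $W\subset E'$, and $\|\iota-\iota'\circ f\|\leq\delta+2\zeta$ on $\overline{E'}$. Write
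\[
\iota_\#\cur E-\iota'_\#\cur{\bS^n}=\iota_\#\cur{E\setminus E'}+\bigl(\iota_\#\cur{E'}-(\iota'\circ f)_\#\cur{E'}\bigr)+\iota'_\#\bigl((\theta_{E'}-1)\cur{\bS^n}\bigr).
\]
The first term has mass at most $\zeta^2$. The second has flat norm $o(1)$ by \eqref{eq:homotopy}. The third has mass at most $\int|\theta_E-1|+\zeta^2=o(1)$. Together with \eqref{eq:E}, this proves that $E_j=E$ converges to $\bS^n$ in the $\VF$-sense.

It remains to estimate $\iota_\#\cur{M\setminus E}$. By \eqref{eq:E}, Lemma \ref{lem:thin} applies to $M\setminus E$. For each fixed $l$ it gives
\[
\limsup_{j\to\infty}\,\mathbb F(\iota_\#\cur{M\setminus E})\leq C_n(l+1)\Bigl(\frac{2V}l\Bigr)^{\frac{n+1}n}.
\]
The right side tends to zero as $l\to\infty$. Therefore $d_\cF(M_j,\bS^n)\to0$.
\end{proof}

\end{document}
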